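\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rea}{\operatorname{Re}}

\begin{document}
\title{Independent random sampling is not optimal\\ for the Fourier sampling numbers of Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a function in the unit ball of $B^s_\infty(L_1)$ on the torus $\mathbb{T}^d$ from $n$ of its Fourier coefficients, with error measured in $L_p$, where $1<p\le2$ and $s/d>1-1/p$. Variable density random sampling has error at least $cn^{-s/d}(\log n)^{1-1/p}$, and the known upper bounds match this up to powers of $\log\log n$. We prove that this is not the optimal rate: frequency sets with arithmetic structure improve it by a factor $\exp(c\sqrt{\log\log n}/\log\log\log n)$. The main step is to show that, after removing $o(N)$ of the first $N$ trigonometric functions, the $L_1$ and $L_2$ norms can be made equivalent with constant $o(\sqrt{\log N})$ on the span of the rest. Thus Bourgain's $\sqrt{\log N}$ lower bound for the Walsh system, which had also been asserted for the Fourier system, is false there. It also follows that $o(k\log N)$ discrete Fourier measurements suffice to recover all $k$-sparse vectors by $\ell_1$ minimization when $k\asymp N/\log N$.\\\\
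\textbf{Keywords}: compressive sensing, sampling numbers, selection of characters, arithmetic progressions\\
\textbf{Mathematics Subject Classification}: 41A46, 42A05, 46B09, 11B30, 94A20
\end{abstract}

\section{Introduction}
Suppose that we may observe $n$ Fourier coefficients of an unknown function. Which frequencies should we choose? The standard answer in compressive sensing is to choose them at random \cite{CRT}, with a density which decays at high frequencies \cite{AHPR}. The purpose of this paper is to show that this choice is not asymptotically optimal.

We give $\mathbb{T}^d=(\mathbb{R}/2\pi\Z)^d$ its uniform probability measure, write $\|\cdot\|_p$ for the $L_p$-norm, and set $e_\xi(x)=e^{i\xi\cdot x}$ and $\hat f(\xi)=\int f\bar e_\xi$. The spectrum of $f$ is the support of $\hat f$. Let $K^s_q$ be the unit ball of the Besov space $B^s_\infty(L_q)$. Its Fourier sampling numbers, introduced by Siegel \cite{Siegel}, are
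\begin{equation}
s_n^F(K^s_q)_{L_p}:=\inf_{S\subset\Z^d,\ |S|\le n}\ \sup\{\|f\|_p:\ f\in K^s_q,\ \hat f=0\text{ on }S\}.
\end{equation}
Up to a factor of two, this is the least worst case error of any method based on $n$ fixed Fourier coefficients.

We consider the case $q=1$, $1<p\le2$ and $s/d>1-1/p$, which models images with edges. General linear measurements then achieve the rate $n^{-s/d}$. For Fourier measurements, Siegel proved that
\begin{equation}\label{known}
cn^{-s/d}(\log n)^{\gamma_p}\le s_n^F(K^s_1)_{L_p}\le Cn^{-s/d}\big(\log n\,(\log\log n)^5\big)^{1-1/p},
\end{equation}
where $\gamma_p=\max\{0,\log_2\pi-1-1/p\}$, and asked whether the logarithmic factors in the upper bound are sharp.

Behind this question lies the problem of selecting a proportion of characters, which goes back to Bourgain and Talagrand \cite{Talagrand}. Given $N$ characters, one looks for a large subset on whose span $\|f\|_2/\|f\|_1$ is small. Gu\'edon, Mendelson, Pajor and Tomczak-Jaegermann \cite{GMPT} showed that removing any fixed proportion at random gives a ratio $O(\sqrt{\log N}(\log\log N)^{5/2})$. Recently Burstein, Iosevich and Krause \cite{BIK} improved this to $O(\sqrt{\log N\log\log N})$, and their theorem lowers the exponent $5$ in \eqref{known} to $1$. Bourgain showed that $\sqrt{\log N}$ is necessary for the Walsh system, however the subset is chosen (see the appendix of \cite{GMPT}). A closing remark of \cite{GMPT} asserts the same for the Fourier system, but Siegel observed that the argument given there is incorrect.

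These results suggest that the upper bound in \eqref{known} is sharp up to iterated logarithms. We show that it is not. Logarithms are natural unless a base is indicated, and we put
\[
\omega(n):=\frac{\sqrt{\log\log n}}{\log\log\log n},\qquad \Lambda_N:=\{\xi\in\Z^d:|\xi|_\infty\le N\}.
\]
Note that $e^{c\omega(n)}$ grows faster than every power of $\log\log n$.

\begin{theorem}\label{main}
Let $1<p\le2$ and $s/d>1-1/p$. There are $C,c>0$, depending only on $s,p$ and $d$, such that for $n\ge100$
\begin{equation}
s_n^F(K^s_1)_{L_p}\le Cn^{-s/d}(\log n)^{1-1/p}e^{-c\omega(n)}.
\end{equation}
\end{theorem}

The same bound holds for $K^s_q\subset K^s_1$. Theorem \ref{main} follows from the next result, which shows that the lower bound asserted in \cite{GMPT} is false.

\begin{theorem}\label{selection}
There is an absolute constant $c>0$ with the following property. For every $N\ge N_0(d)$ there is a set $S\subset\Lambda_N$ with $|S|\le e^{-c\omega(N)}|\Lambda_N|$ such that every $f$ with spectrum in $\Lambda_N\setminus S$ satisfies
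\begin{equation}
\|f\|_2\le e^{-c\omega(N)}\sqrt{\log N}\,\|f\|_1.
\end{equation}
\end{theorem}

\begin{corollary}\label{sparse}
For large $N$ and $k=\lfloor N/\log N\rfloor$, there is a set $S\subset\Z/N\Z$ with $|S|\le e^{-c\omega(N)}k\log N$ such that every $k$-sparse $x\in\mathbb{C}^N$ is the unique vector of least $\ell_1$-norm with the same discrete Fourier coefficients as $x$ on $S$.
\end{corollary}

For the Walsh transform, Bourgain's argument shows that $ck\log N$ measurements are needed at this sparsity. For the Fourier system, the following elementary bound shows that the usual random schemes cannot achieve Theorem \ref{main}.

\begin{theorem}\label{random}
Let $s,p$ be as in Theorem \ref{main} and fix $A\ge1$. Put each $\xi\in\Z^d$ into $S$ independently with probability $\pi_\xi$, where $\pi_\xi\le1/2$ for $|\xi|_\infty>An^{1/d}$. With probability tending to one as $n\to\infty$, there is an $f\in K^s_1$ with $\hat f=0$ on $S$ and
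\[
\|f\|_p\ge c(A,s,p,d)\,n^{-s/d}(\log n)^{1-1/p}.
\]
\end{theorem}

The hypothesis holds with $A=A(d)$ if $\sum\pi_\xi\le n$ and $\pi_\xi$ is either radially non-increasing or constant on dyadic shells.

Let us describe the proof of Theorem \ref{selection}. A random set leaves gaps of logarithmic length, and a Fej\'er kernel placed in a gap has a large ratio $\|f\|_2/\|f\|_1$. The main part of the proof is an inverse theorem: \emph{every} polynomial which avoids a random set $S_0$, and whose ratio is close to $\sqrt{\log N}$, has large and regular coefficients along some long arithmetic progression. We then add a second set $S_1$ which meets every such configuration.

Several ideas come from earlier work. Points of least norm in uniformly convex spaces are used in \cite{GMPT}, and describing a function by greedy corrections at decreasing thresholds is the method of \cite{BIK}. We borrow the language of containers from \cite{BMS,ST}. The set $S_1$ is built from Behrend's spheres \cite{Behrend} and Rankin's induction on the degree \cite{Rankin,LL}. These are combined with devices from lower bounds for van der Waerden numbers, namely random subsets of a torus \cite{Green} and a highly divisible dilation which removes short periods \cite{OpenAI}; see also \cite{Alweiss,FH}. We use this construction as a tool and prove it in full in the form we need. The function $\omega$ comes from Raghavan's bound in Freiman's theorem \cite{Raghavan}. With the earlier bound of Sanders \cite{Sanders}, the same proof gives our results with $\omega(n)$ replaced by $(\log\log n)^a$ for any $a<1/6$.

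Section \ref{upper} contains the proofs of Theorems \ref{main} and \ref{selection} and of Corollary \ref{sparse}. Theorem \ref{random} is proved in Section \ref{lower}, and Section \ref{conclusion} discusses what remains open.

\section{Upper bounds}\label{upper}
We first derive the consequences of Theorem \ref{selection}. We then reduce that theorem to two propositions, whose proofs occupy the rest of the section.

\subsection{Reduction to a single block of frequencies}
For the sparsely sampled blocks we use a known estimate.

\begin{theorem}[Theorem 3 in \cite{GMPT}]\label{gmpt}
Let $\Lambda\subset\Z^d$ be finite and let $1<k<|\Lambda|$. One can remove at most $k$ frequencies from $\Lambda$ so that $\|f\|_2\le C\mu(\log(2+\mu))^{5/2}\|f\|_1$ on the span of the others, where $\mu^2=|\Lambda|k^{-1}\log k$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The de la Vall\'ee Poussin decomposition (see \cite[Section 2.2]{Siegel}) writes $f\in K^s_1$ as $\sum_{k\ge0}f_k$. Here the spectrum of $f_k$ lies in $\Lambda_{2^{k+1}}$ and in the spectrum of $f$, and $\|f_k\|_1\le C2^{-ks}$. Put $\vartheta=1-1/p$. If $\|f_k\|_2^2\le R_k\|f_k\|_1^2$, then H\"older's inequality gives $\|f_k\|_p\le C2^{-ks}R_k^\vartheta$.

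Fix $\alpha>0$ with $\eta:=s-(d+\alpha)\vartheta>0$. Let $k_0$ be large, let $H=e^{c\omega(2^{k_0})}$ with $c$ from Theorem \ref{selection}, and let $i_0=\lfloor d^{-1}\log_2H\rfloor$. We sample the block with index $k=k_0+i$ as follows.
\begin{itemize}
\item For $i\le0$ we take every frequency, so that $f_k=0$ if $\hat f$ vanishes on the samples.
\item For $0<i\le i_0$ we use Theorem \ref{selection}. This takes at most $C2^{dk}/H$ samples and gives $R_k\le Ck_0/H^2$.
\item For $i_0<i<dk_0/\alpha$ we use Theorem \ref{gmpt} with $\lceil2^{dk_0-\alpha i}\rceil$ samples. This gives $R_k\le C2^{(d+\alpha)i}k_0(i+\log k_0)^5$.
\item For larger $i$ we take no samples. The last bound still holds, because $R_k\le C2^{dk}\le C2^{(d+\alpha)i}$.
\end{itemize}
In total we use at most $C2^{dk_0}$ samples. If $\hat f$ vanishes on them, then
\[
\|f\|_p\le C2^{-k_0s}k_0^\vartheta\Big(H^{-2\vartheta}+\sum_{i>i_0}2^{-\eta i}(i+\log k_0)^5\Big)\le C2^{-k_0s}k_0^\vartheta H^{-c'},
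\]
since $\log k_0=H^{o(1)}$. We finish by taking the largest $k_0$ permitted by $n$. Bounded values of $n$ are absorbed in the constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sparse}]
Take $d=1$ and reduce the set from Theorem \ref{selection} modulo $N$. Suppose that $z\ne0$ and that $\hat z(\xi)=\sum_jz_je^{-2\pi ij\xi/N}$ vanishes on this set. The polynomial with coefficients $\hat f(\xi)=(1-|\xi|/N)_+\hat z(\xi)$ is a combination of translated Fej\'er kernels, so $\|f\|_1\le\|z\|_{\ell_1}$. Parseval's identity gives $\|f\|_2^2\ge N\|z\|_{\ell_2}^2/4$. Hence
\[
\|z\|_{\ell_2}\le2e^{-c\omega(N)}\sqrt{\log N/N}\,\|z\|_{\ell_1}.
\]
Any $k$ coordinates therefore carry less than half of the $\ell_1$-norm of $z$. This is the null space property, which implies exact recovery \cite[Chapter 4]{FR}. The bound on $|S|$ follows after decreasing $c$.
\end{proof}

\subsection{Two propositions}
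From now on $N$ is sufficiently large and $C$ denotes an absolute constant. We put
\begin{equation}\label{parameters}
\begin{gathered}
\Lambda=\Lambda_N,\qquad m=\log|\Lambda|,\qquad\ell=\log m,\qquad K=\exp(c_0\sqrt\ell/\log\ell),\\
D=\lceil e^{2\sqrt\ell}\rceil,\qquad L=D^{20},\qquad I=\{-L,\dots,L\},\qquad R=\lceil m\rceil.
\end{gathered}
\end{equation}
The small absolute constant $c_0>0$ is fixed in the proof of Lemma \ref{progression}. We will constantly use the fact that each of $\ell,K,D,m$ eventually exceeds any fixed power of its predecessor in this list.

We say that a trigonometric polynomial $f$ is \emph{resonant} if there are $\xi\in\Lambda$, $h\in\Lambda_{2N}\setminus\{0\}$ and $b_0,\dots,b_{R-1}\in\mathbb{C}$ with $\sum|b_k|\le D^{1/3}$ such that
\begin{align}
&|\hat f(\xi+jh)|\ge1\quad\text{for at least $L/D$ values of }j\in I,\label{res1}\\
&\Big|\hat f(\xi+jh)-\sum_{k=0}^{R-1}b_ke^{-2\pi ijk/R}\Big|\le\frac14\quad\text{for all }j\in I.\label{res2}
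\end{align}

\begin{proposition}\label{inverse}
There is a set $S_0\subset\Lambda$ with $|S_0|\le2K^{-2}|\Lambda|$ such that every $f\ne0$ with spectrum in $\Lambda\setminus S_0$ and
\begin{equation}\label{bad}
\|f\|_1\le Km^{-1/2}\|f\|_2
\end{equation}
has a resonant scalar multiple.
\end{proposition}

\begin{proposition}\label{hitting}
There is a set $S_1\subset\Lambda$ with $|S_1|\le2D^{-1/2}|\Lambda|$ such that no polynomial with spectrum in $\Lambda\setminus S_1$ is resonant.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{selection}]
The set $S=S_0\cup S_1$ has at most $|\Lambda|/K$ elements, and \eqref{bad} fails for every $f\neq0$ with spectrum in $\Lambda\setminus S$. Since $m\sim d\log N$ and $\log K\sim c_0\omega(N)$, the theorem holds with $c=c_0/2$.
\end{proof}

\subsection{Short descriptions and the random set}
A random set meets every large set which has a short description. The following lemma produces such descriptions.

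\begin{lemma}\label{greedy}
Let $X$ be a reflexive Banach space of integrable functions in which $|\hat g(\xi)|\le\|g\|_X$ and
\begin{equation}\label{convex}
\Big\|\frac{g+g'}2\Big\|_X^2+\frac1\tau\Big\|\frac{g-g'}2\Big\|_X^2\le\frac{\|g\|_X^2+\|g'\|_X^2}2.
\end{equation}
Let $f\in X$, and for $\xi\in\Lambda$ let $Z_\xi\subset\mathbb{C}$ be a closed convex set containing $\hat f(\xi)$. For $A\subset\Lambda$, let $f_A$ be the element of least norm with $\hat f_A(\xi)\in Z_\xi$ for all $\xi\in A$.
\begin{enumerate}
\item If $A\subset A'$, then $\|f_{A'}\|_X\le\|f\|_X$ and $\|f_{A'}-f_A\|_X^2\le2\tau(\|f_{A'}\|_X^2-\|f_A\|_X^2)$.
\item Let $A\subset E\subset\Lambda$ and $\theta>0$. Adding at most $2\tau\|f\|_X^2/\theta^2$ elements of $E$ to $A$, we can obtain a set $A'$ with $\operatorname{dist}(\hat f_{A'}(\xi),Z_\xi)\le\theta$ for all $\xi\in E$.
\end{enumerate}
\end{lemma}
\begin{proof}
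The function $f$ satisfies all of the constraints, and $(f_A+f_{A'})/2$ satisfies those indexed by $A$. The first claim now follows from \eqref{convex}. For the second, repeatedly add a frequency at which the distance exceeds $\theta$. Each addition moves the minimizer by more than $\theta$, and so increases its squared norm by more than $\theta^2/(2\tau)$.
\end{proof}

By \cite{BCL}, \eqref{convex} holds in $L_b$ with $\tau=1/(b-1)$ when $1<b\le2$. It therefore holds with $\tau=\ell$ in the space $X_0$ of polynomials with spectrum in $\Lambda$, normed by
\[
\|g\|_{X_0}^2=\|g\|_{1+1/\ell}^2+m^{-1}\|g\|_2^2.
\]

Fix an alphabet with $|\Lambda|^{10}$ letters, and a grid of closed squares of side $|\Lambda|^{-2}$ in $\mathbb{C}$. One letter can record a point of $\Lambda_{2N}$ together with either a grid square meeting the unit disc or a few integers of size at most $|\Lambda|$. When $\|f\|_X\le1$ and each $Z_\xi$ is a grid square, we call $f_A$ a \emph{grid approximant}. It is determined by the space $X$ and a word of $|A|$ letters. By Lemma \ref{greedy}, for $\theta\ge1/|\Lambda|$,
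\begin{equation}\label{grid}
\text{adding at most $8\tau\|f\|_X^2/\theta^2$ elements to $A$ achieves $|\hat f_A-\hat f|\le\theta$ on $\Lambda$.}
\end{equation}

A \emph{container of length $n$} is a subset of $\Lambda$ computed from a word of at most $n$ letters by one of three rules. These rules are given in the proofs of Lemmas \ref{level}, \ref{prune} and \ref{popular}. They depend only on $N$ and $d$, and not on $f$ or $S_0$. There are therefore at most $e^{11mn}$ containers of length $n\ge1$, and this is the only fact about them used in choosing $S_0$.

The next lemma isolates a single size of Fourier coefficients. Direct pigeonholing would lose a factor $m$, which we cannot afford.

\begin{lemma}\label{level}
There is a set $S_0\subset\Lambda$ with $|S_0|\le2K^{-2}|\Lambda|$ and the following property. Suppose that $f\ne0$ has spectrum in $\Lambda\setminus S_0$ and satisfies \eqref{bad}. After rescaling $f$, there are $u,v\in X_0$ and a set $T_0\subset\Lambda$ of size $t\ge1$ such that:
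\begin{enumerate}
\item[(a)] $|\hat f|>1$ on $T_0$, and $|\hat f-\hat u-\hat v|\le1/16$ on $\Z^d$.
\item[(b)] $\|u\|_2^2\le K^3t$ and $\|u\|_1^2\le K^3t/m$.
\item[(c)] Every container $E$ of length $n\ge1$ with $|E|\le t\exp(m^{1/3})$ satisfies $|T_0\cap E|\le K^3mn+t/\sqrt m$.
\item[(d)] For each $h\in\Lambda_{2N}$, all but $2t/\sqrt m$ points $\xi\in T_0$ satisfy $\max_{j\in I}|\hat v(\xi+jh)|\le1/16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Normalize so that $\|f\|_2=1$. H\"older's inequality gives $\|f\|_{1+1/\ell}\le\|f\|_1^{1-2/(\ell+1)}\le eK/\sqrt m$, and hence $\|f\|_{X_0}^2\le9K^2/m$. Set $A_j=\emptyset$ for $j\le0$. By \eqref{grid} there are nested sets $A_j$, $1\le j\le m+4$, with $|A_j|\le4^j$, whose grid approximants $g_j=f_{A_j}\in X_0$ satisfy $|\hat g_j-\hat f|\le2^{-j}$.

Let $t_j$ count the $\xi$ with $2^{-j}<|\hat f(\xi)|\le2^{1-j}$, and put $\mu_j=4^{-j}t_j$. Then $\sum_{j\ge1}\mu_j\ge1/4$ and $\sum_{j>m}\mu_j\le4^{-m}|\Lambda|\le1/16$. So the indices $1\le j\le m$ with $\mu_j\ge1/(16m)$ have total weight at least $1/8$. With $k=\lceil3\ell\rceil$, telescoping gives
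\[
\sum_{1\le j\le m}\big(\|g_{j+4}\|_{X_0}^2-\|g_{j-k}\|_{X_0}^2\big)\le(k+4)\|f\|_{X_0}^2.
\]
We may thus fix $j$ with $\mu_j\ge1/(16m)$ for which the summand is at most $8(k+4)\mu_j\|f\|_{X_0}^2$. Let $T_0$ be the set counted by $t=t_j$, replace $f$ by $2^jf$, and put
\[
u=2^j(g_{j+4}-g_{j-k}),\qquad v=2^jg_{j-k}.
\]
Then (a) holds. Lemma \ref{greedy} gives $\|u\|_{X_0}^2\le C\ell^2K^2t/m\le K^3t/m$, which implies (b). Since $4^j\le16mt$, we also have
\begin{equation}\label{vcheap}
|A_{j-k}|\le t/m^2,\qquad\|v\|_2^2\le m^2t.
\end{equation}

For (c), apply Lemma \ref{greedy} to $u$ with the following constraints. For $\xi\in T_0$, choose a fourth root of unity $\zeta$ with $\Rea\zeta\hat f(\xi)\ge0.7$ and put $Z_\xi=\{z:\Rea\zeta(z+\hat v(\xi))\ge0.6\}$. For $\xi\in S_0$ put $Z_\xi=\{z:|z+\hat v(\xi)|\le0.1\}$. Otherwise put $Z_\xi=\mathbb{C}$. Taking $\theta=0.2$, we get $A\subset E$ with $|A|\le K^4t/m$ such that
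\[
E'=\{\xi\in E:|\hat u_A(\xi)+\hat v(\xi)|>0.35\}
\]
contains $T_0\cap E$ and is disjoint from $S_0$.

The set $E'$ is determined by $E$, by $v$, and by the set $A$ with each element labelled by one of five types of constraint. By \eqref{vcheap} there are at most $\exp(11m(1+t/m^2))$ choices of $v$. By the estimate $\sum_{i\le x}\binom Mi\le(eM/x)^x$ for $0<x\le M$, there are at most $\exp(2K^4tm^{-2/3})$ labelled sets $A$ for each $E$. For given $n$ and $t$, the set $E'$ thus belongs to a family, independent of $f$ and $S_0$, with at most
\[
\exp\big(22mn+3K^4tm^{-2/3}\big)
\]
members. Put each point of $\Lambda$ into $S_0$ independently with probability $K^{-2}$. A fixed set with more than $K^3mn+t/\sqrt m$ elements misses $S_0$ with probability at most $\exp(-Kmn-K^{-2}tm^{-1/2})$. The probability that this happens for some member of the family is at most $e^{-2mn}$, and the sum over $n\ge1$ and $t\le e^m$ tends to zero. We fix $S_0$ with $|S_0|\le2K^{-2}|\Lambda|$ for which it never happens. This proves (c).

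Finally, if $t<m^2$ then $v=0$ by \eqref{vcheap}, and (d) is trivial. Otherwise we use the \emph{first rule}, which computes $\Lambda\cap(\{|\hat v|>1/16\}+Ih)$ from $j$, $h$ and the word for $g_{j-k}$. This container has length at most $2t/m^2$ and size at most $256m^2t|I|$. So (d) follows from (c).
\end{proof}

Until Proposition \ref{inverse} is proved, we fix $f,u,v,T_0$ and $t$ as in Lemma \ref{level}. We first remove the part of $T_0$ which supports polynomials much taller than $\sqrt{mt}$.

\begin{lemma}\label{prune}
There is a set $T\subset T_0$ with $|T|\ge t/2$ and $|\hat u|\ge7/8$ on $T$, such that every $G=\sum_{\xi\in T}a_\xi e_\xi$ with $|a_\xi|\le1$ satisfies
\begin{equation}\label{tail}
\int_{|G|>z\sqrt{mt}}|G|^2\le e^{-z}t\qquad\text{for }K^4\le z\le K^{40}.
\end{equation}
\end{lemma}
\begin{proof}
Start with $T=\{\xi\in T_0:|\hat v(\xi)|\le1/16\}$. By (d) with $h=0$ this omits at most $2t/\sqrt m$ points, and $|\hat u|\ge7/8$ on $T$ by (a).

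Suppose that \eqref{tail} fails for some $G$ and $z$. Put $y=z\sqrt{mt}$, $g_0=G1_{|G|>y}$ and $a=\|g_0\|_2^2$. Then $y^2/a\le z^2me^z\le e^{2z}$. Let $\nu=\lceil2z\rceil$, with conjugate exponent $\nu'$. Since $|g_0|>y$ on its support,
\[
\|g_0\|_{\nu'}\le(a/y)(y^2/a)^{1/\nu}\le ea/y.
\]
Hence $g=yg_0/(ea)$ satisfies
\[
\|g\|_{\nu'}\le1,\qquad\|g\|_2^2\le e^{2z},\qquad\sum_{\xi\in T}|\hat g(\xi)|\ge\int g\bar G=y/e.
\]
Let $n(\theta)$ count the $\xi\in T$ with $|\hat g(\xi)|>\theta$. Since $\int_0^\infty\min\{t,y^2/(30t\theta^2)\}\,d\theta<y/e$, some $\theta<1$ satisfies $\theta^2n(\theta)\ge y^2/(30t)$. Rounding $\theta$ down to a power of two, we get
\[
\theta^2n(\theta)\ge z^2m/120.
\]
In particular $\theta\ge t^{-1/2}$. Apply \eqref{grid} to $g$ in $L_{\nu'}$ with precision $\theta/4$. The set $\{\xi\in\Lambda:|\hat g_A(\xi)|>\theta/2\}$ contains the $n(\theta)$ points just counted. It lies in $\{|\hat g|>\theta/4\}$, so its size is at most $16e^{2z}/\theta^2\le e^{2z}n(\theta)$. Including one letter for $(\nu,\log_2\theta^{-1},|A|)$, it is described by at most $Cz/\theta^2\le Cn(\theta)/(K^4m)$ letters.

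Remove these $n(\theta)$ points from $T$, and repeat until \eqref{tail} holds. The \emph{second rule} computes the union of the sets obtained in this way from the concatenation of their words. If any point was removed, this is a container of length at most $Ct/(K^4m)$ and size at most $t\exp(2K^{40})$, and it contains every removed point. By (c), at most $Ct/K+t/\sqrt m$ points were removed.
\end{proof}

\subsection{Additive structure of the spectrum}
Put $T^*=T\cup(-T)$ and $r(h)=|T^*\cap(T^*+h)|/t$, so that $0\le r\le2$. The next lemma is the central step. We show that if $T^*$ had few popular differences, then a small random sample of $T$ would predict too much of $T$, contradicting (c).

\begin{lemma}\label{popular}
There are at least $m/K^{600}$ points $h\in\Z^d$ with $r(h)\ge K^{-600}$.
\end{lemma}
\begin{proof}
Choose fourth roots of unity $\zeta_\xi$ with $\Rea\bar\zeta_\xi\hat u(\xi)\ge1/2$. Then $G=\sum_T\zeta_\xi e_\xi$ satisfies $|\int u\bar G|\ge t/4$. Multiplying all $\zeta_\xi$ by $-i$ if necessary, we have $|\int ug|\ge t/8$, where
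\[
g=\Rea G=\sum_{\xi\in T}c_\xi,\qquad c_\xi=\Rea(\zeta_\xi e_\xi).
\]
By (b), the region $|g|\le K^{-2}\sqrt{mt}$ contributes at most $K^{-1/2}t$ to this integral. The Cauchy--Schwarz inequality on the remaining region gives
\begin{equation}\label{mass}
\int_{|g|>K^{-2}\sqrt{mt}}g^2\ge t/K^4.
\end{equation}

Suppose first that $t\le K^{500}m$. Counting additive quadruples and using \eqref{mass}, we get $\sum r(h)^2\ge\|G\|_4^4/t^2\ge m/K^8$. Since $\sum r(h)\le4t$, the terms with $r(h)<K^{-600}$ contribute at most $4K^{-100}m$. Every other term is at most $4$, and the lemma follows.

From now on $t>K^{500}m$. Put $\beta=1/(K^{12}m)$ and $y=\sqrt{\beta/t}\,g$. By \eqref{mass} and \eqref{tail},
\begin{equation}\label{ymass}
\|y\|_2^2\le\beta,\qquad\int_{|y|>K^{-8}}y^2\ge\beta/K^4,\qquad\int_{|y|>1}y^2\le e^{-K^6}\beta.
\end{equation}

\emph{Step 1: a nonlinear filter.} Let $j_0=\lceil\ell\rceil$ and
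\[
W(a)=\sin a\,\big(1-(\cos a)^{2\lceil K^{17}\rceil}\big)^{j_0}.
\]
This trigonometric polynomial has degree at most $K^{18}$ and vanishes to order $2j_0+1$ at zero. We have $|W(a)|\le\min\{1,|a|\}$. Moreover $aW(a)\ge0$ for $|a|\le1$, and $aW(a)\ge a^2/2$ for $K^{-8}\le|a|\le1$. Put $w_j=W^{(j)}\circ y$. Bernstein's inequality and Taylor's formula give
\begin{equation}\label{derivatives}
|w_j|\le K^{18j}\quad(j\ge0),\qquad|w_j|\le K^{18(j+1)}|y|\quad(j\le j_0),\qquad|w_1|\le K^{54}y^2.
\end{equation}
By \eqref{ymass}, $\|w_0\|_2^2\le\beta$ and $\int yw_0\ge\beta/(4K^4)$. Hence $\sum_T|\hat w_0|\ge\int gw_0\ge\sqrt{\beta t}/(4K^4)$. With $\theta=\sqrt{\beta/t}/(8K^4)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{many}
|\{\xi\in T:|\hat w_0(\xi)|\ge\theta\}|\ge t/(64K^8).
\end{equation}

\emph{Step 2: estimating $w_0$ from a sample.} Let $\xi_1,\dots,\xi_n$ be a random list in which the multiplicities of the points of $T$ are independent Poisson variables of mean $\beta$. Writing $W(a)=\sum_l\widehat W(l)e^{ila}$, define
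\[
\Psi(x)=\sum_l\widehat W(l)\prod_{k=1}^n\Big(1+\frac{il\,c_{\xi_k}(x)}{\sqrt{\beta t}}\Big).
\]
For any $\phi:T\to\mathbb{C}$ we have $\E\prod_k(1+\phi(\xi_k))=\exp(\beta\sum_T\phi)$. This gives $\E\Psi=w_0$. With $\rho(x,x')=t^{-1}\sum_Tc_\xi(x)c_\xi(x')$, it also gives
\begin{equation}\label{covariance}
\E\,\Psi(x)\overline{\Psi(x')}=\sum_{l,l'}\widehat W(l)\overline{\widehat W(l')}\,e^{ily(x)-il'y(x')+ll'\rho(x,x')}=\sum_{j\ge0}\frac{\rho(x,x')^j}{j!}w_j(x)w_j(x').
\end{equation}
In particular $\E\|\Psi\|_2^2\le\exp(K^{36})$. We claim that
\begin{equation}\label{variance}
V:=\E\sum_{\xi\in T}|\hat\Psi(\xi)-\hat w_0(\xi)|^2\ge\beta/K^{17}.
\end{equation}
If not, Markov's inequality gives a sample with
\[
n\le10\beta t,\qquad\|\Psi\|_2^2\le10\exp(K^{36}),\qquad\sum_T|\hat\Psi-\hat w_0|^2\le10\beta/K^{17}.
\]
The \emph{third rule} computes $E=\{\xi\in\Lambda:|\hat\Psi(\xi)|\ge\theta/2\}$ from $t$ and the pairs $(\xi_k,\zeta_{\xi_k})$. This container has length at most $11\beta t$ and size at most $40\exp(K^{36})/\theta^2\le t\exp(m^{1/3})$. It contains all but $2560t/K^9$ of the points in \eqref{many}. But (c) gives $|T_0\cap E|\le11t/K^9+t/\sqrt m$, a contradiction. This proves \eqref{variance}.

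\emph{Step 3: the linear term dominates the variance.} Put $G_1=\sum_Te_\xi$ and $G_2=\sum_T\zeta_\xi^2e_\xi$, so that $\rho(x,x')=\Rea\big(G_1(x-x')+G_2(x+x')\big)/(2t)$. By \eqref{covariance}, $V=\sum_{j\ge1}V_j$, where
\[
V_j=\frac1{j!}\iint\overline{G_1(x-x')}\,\rho(x,x')^jw_j(x)w_j(x')\,dx\,dx'.
\]
The kernel is bounded by $t^{-j}(|G_1(x-x')|^{j+1}+|G_2(x+x')|^{j+1})$. We apply Young's inequality and then \eqref{tail} with $z=K^{37}$. Since $|G_i|\le t$, $\|G_i\|_2^2\le t$ and $K^{37}\sqrt{m/t}\le K^{-200}$, we get
\[
|V_j|\le\frac{\|w_j\|_2^2}{j!}\sum_{i=1}^2t^{-j}\int|G_i|^{j+1}\le\frac{2\|w_j\|_2^2}{j!}\big(K^{-200(j-1)}+e^{-K^{37}}\big).
\]
Together with \eqref{derivatives}, this gives
\[
\sum_{j\ge2}|V_j|\le2\beta\sum_{j=2}^{j_0}K^{36(j+1)-200(j-1)}+2\sum_{j>j_0}K^{36j-200(j-1)}+2e^{K^{36}-K^{37}}\le\beta/K^{90},
\]
because the last two terms are each at most $m^{-2}$. Therefore
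\[
\frac\beta{2K^{17}}\le V_1=\frac1t\sum_{\xi,\xi'\in T}|\widehat{c_{\xi'}w_1}(\xi)|^2\le\frac1{2t}\sum_{\xi,\xi'\in T}\sum_\pm|\hat w_1(\xi\pm\xi')|^2\le\sum_hr(h)|\hat w_1(h)|^2.
\]
By \eqref{derivatives}, $\|w_1\|_2^2\le K^{72}\beta$ and $|\hat w_1(h)|\le K^{54}\beta$. So the terms with $r(h)<K^{-600}$ contribute at most $K^{-528}\beta$, and every other term is at most $2K^{108}\beta^2$. There must be at least $1/(8K^{125}\beta)=m/(8K^{113})$ of the latter.
\end{proof}

To pass from popular differences to a progression, we use Freiman's theorem in the following form.

\begin{theorem}[Raghavan \cite{Raghavan}]\label{freiman}
Let $\Gamma\subset\Z^d$ be finite and non-empty with $|\Gamma+\Gamma|\le A|\Gamma|$, and let $\gamma\ge C\log(3A)\log\log(3A)$. There are $k\le\gamma$, a symmetric convex body $B\subset\mathbb{R}^k$ and a homomorphism $\phi:\Z^k\to\Z^d$ such that $\Pi=\phi(B\cap\Z^k)$ has at most $e^\gamma|\Gamma|$ elements, and at most $e^\gamma$ translates of $\Pi$ cover $\Gamma$.
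\end{theorem}

\begin{lemma}\label{progression}
There is an $h\in\Lambda_{2N}\setminus\{0\}$ such that at least $t/D^{1/10}$ points $\xi\in T$ satisfy $|\{j\in I:\xi+jh\in T\}|\ge L/D$.
\end{lemma}
\begin{proof}
Let $\Gamma_0$ consist of $\lceil m/K^{600}\rceil$ of the points from Lemma \ref{popular}, and put $\Phi=\sum_{\Gamma_0}e_h$. We have $\sum_{T^*}e_\xi=G_1+\bar G_3$, where $G_1=\sum_Te_\xi$ and $G_3=\sum_{T\setminus(-T)}e_\xi$. We truncate $G_1$ and $G_3$ at height $K^4\sqrt{mt}$, and use H\"older's inequality and \eqref{tail}, to obtain
\[
\frac{|\Gamma_0|}{K^{600}}\le\sum_{h\in\Gamma_0}r(h)\le\frac2t\int(|G_1|^2+|G_3|^2)|\Phi|\le4(K^8m)^{1/4}\|\Phi\|_4+4e^{-K^4}|\Gamma_0|.
\]
Thus $\Gamma_0$ has $\|\Phi\|_4^4\ge|\Gamma_0|^3/K^C$ additive quadruples. By the Balog--Szemer\'edi--Gowers theorem \cite[Section 2.5]{TV}, it has a subset $\Gamma$ with $|\Gamma|\ge m/K^C$ and $|\Gamma+\Gamma|\le K^C|\Gamma|$. These constants $C$ do not depend on $c_0$. We now fix $c_0$ so small that Theorem \ref{freiman} applies to $\Gamma$ with $\gamma=\sqrt\ell/200$.

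Some translate $h_0+\Pi$ contains at least $e^{-\gamma}|\Gamma|\ge e^{-2\gamma}|\Pi|$ points of $\Gamma$. In particular $|\Pi|\ge\sqrt m$. The body $B$ is covered by $(4L+1)^k\le e^{41\ell/200}<\sqrt m$ translates of $B/(2L)$. One of these contains two lattice points with different images under $\phi$. Their difference lies in $B/L$, and we let $h\ne0$ be its image.

Put $\Pi'=\phi(2B\cap\Z^k)$. Then $\Pi-jh\subset\Pi'$ for $1\le j\le L$. Also $|\Pi'|\le9^k|\Pi|$, since $9^k$ translates of $B/2$ cover $2B$. Averaging over $z\in h_0+\Pi'$, we find $z$ such that $z+jh\in\Gamma$ for at least $9^{-k}e^{-2\gamma}L$ values $1\le j\le L$. Hence $\sum_{j=1}^Lr(z+jh)\ge e^{-5\gamma}L$.

For $T'=T$ or $T'=-T$, the function $n(\eta)=|\{1\le j\le L:\eta+z+jh\in T'\}|$ therefore satisfies $\sum_{\eta\in T^*}n(\eta)\ge e^{-5\gamma}tL/2$. By the Cauchy--Schwarz inequality,
\[
\frac{e^{-10\gamma}tL^2}8\le\sum_{\eta\in\Z^d}n(\eta)^2\le L\sum_{\xi\in T}|\{j\in I:\xi+jh\in T\}|.
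\]
Each count on the right is at most $3L$, and those below $L/D$ sum to at most $tL/D$. Since $e^{10\gamma}\le D^{1/40}$, at least $t/D^{1/10}$ of the counts are $L/D$ or more. Finally, a non-zero multiple of $h$ lies in $T-T$, so $h\in\Lambda_{2N}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inverse}]
Take $h$ from Lemma \ref{progression}. By (a), at least $t/D^{1/10}$ points $\xi\in T$ satisfy \eqref{res1}. Partition $\mathbb{T}^d$ into the sets
\[
U_k=\{x:h\cdot x\in[2\pi k/R,2\pi(k+1)/R)\bmod2\pi\},\qquad0\le k<R,
\]
and put $b_k(\xi)=\widehat{u1_{U_k}}(\xi)$. For $j\in I$, the difference $\hat u(\xi+jh)-\sum_kb_k(\xi)e^{-2\pi ijk/R}$ is the $\xi$-th Fourier coefficient of a function bounded by $(2\pi L/R)|u|$. The sum of its squared modulus over all $\xi$ and $j\in I$ is thus at most $CL^3K^3t/R^2\le t/m$. So, apart from $64t/m$ points $\xi$, the difference is at most $1/8$ for every $j\in I$. By (a) and (d), \eqref{res2} then holds for all but $3t/\sqrt m$ points of $T$.

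It remains to bound the coefficients. We have $\sum_{\xi\in T}|b_k(\xi)|=\int_{U_k}u\bar F_k$ for a polynomial $F_k$ with unimodular coefficients on $T$. Truncating each $F_k$ at $K^4\sqrt{mt}$, and using \eqref{tail} and (b), we get
\[
\sum_{\xi\in T}\sum_k|b_k(\xi)|\le K^4\sqrt{mt}\,\|u\|_1+(Re^{-K^4}t)^{1/2}\|u\|_2\le K^6t.
\]
Hence $\sum_k|b_k(\xi)|\le D^{1/3}$ for all but $K^6t/D^{1/3}$ points of $T$. There are fewer than $t/D^{1/10}$ exceptional points in total, so $f$ is resonant.
\end{proof}

\subsection{The arithmetic set}
We turn to Proposition \ref{hitting}. Let $\mathcal J$ be any family of at most $e^D$ subsets of $I$, each having at least $L/D=D^{19}$ elements. We say that $P:I\to\Z$ \emph{escapes} a set $Y\subset\Z$ if $P(J)\cap Y=\emptyset$ for some $J\in\mathcal J$. Let $\mathcal P(\Delta,B)$ be the set of non-constant functions $P:I\to\Z$ with $|P|\le e^B$ which are restrictions of real polynomials of degree at most $\Delta$.

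\begin{lemma}\label{step}
Let $\Delta\le D$ and $B\ge D^{12}$. There is a random pair $(Y,Q)$, with $Y\subset\Z$ and $Q:\Z\to\Z$, such that $\mathbb{P}(y\in Y)\le3/D$ for each $y\in\Z$, and the following holds with probability at least $1-1/D$. Whenever $P\in\mathcal P(\Delta,B)$ escapes $Y$, we have $Q\circ P\in\mathcal P(2\Delta,B/\sqrt D)$.
\end{lemma}
\begin{proof}
Put $M=\lceil e^{2B/D}\rceil$, $H=D^{10}$, $\lambda=H!\le2^{D^{11}}$, $R_1=2^{D^3}$ and $R_2=2^{D^{12}}$. Braces around a real number denote its fractional part. For $a=1,2$, the \emph{$a$-cell} of an integer $y$ is the vector $(\lfloor R_a\{y/M^i\}\rfloor)_{i=1}^D$. Select each $a$-cell independently with probability $1/D$, and let $Y_a$ consist of the integers whose $a$-cell is selected.

Next choose $\sigma$ uniformly from $0,\dots,M^D-1$ and write $z(y)=\lambda y+\sigma$. Let $Y_3$ consist of the $y$ for which $z(y)/M^i$ is within $D^{-3}$ of an integer for some $1\le i\le D$. Then $\mathbb{P}(y\in Y_3)\le D(2D^{-3}+M^{-1})\le1/D$. We define
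\[
Y=Y_1\cup Y_2\cup Y_3,\qquad Q(y)=\sum_{i=1}^Dx_i(y)^2,\qquad x_i(y)=M\Big\{\frac{z(y)}{M^i}\Big\}-\Big\{\frac{z(y)}{M^{i-1}}\Big\}.
\]
The $x_i(y)$ are the base $M$ digits of $z(y)$ modulo $M^D$.

We first count the sequences of $a$-cells which a polynomial can visit. The fractional parts on $I$ of a real polynomial $\alpha$ of degree at most $D$ do not change if we reduce its coefficients to $[0,1)$. After this reduction $|\alpha|\le2L^D$ on $I$. So the sequence $(\lfloor R_a\alpha(j)\rfloor)_{j\in I}$ is determined by the position of the coefficient vector relative to at most $R_a^2/3$ hyperplanes in $\mathbb{R}^{D+1}$. An arrangement of $n$ hyperplanes there has at most $(2n+1)^{D+1}$ faces. Applying this to $\alpha=P/M^i$ for each $i$, we find at most $R_a^{3D^2}$ sequences of $a$-cells.

A fixed set of $n$ cells contains no selected cell with probability at most $e^{-n/D}$. By a union bound over the sequences and over $\mathcal J$, the following holds with probability at least $1-1/D$. If $P\in\mathcal P(\Delta,B)$, $J\in\mathcal J$ and $P(J)\cap Y=\emptyset$, then $P(J)$ has fewer than $D^7$ distinct $1$-cells and fewer than $D^{16}$ distinct $2$-cells.

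Assume this event and take such $P$ and $J$. At least $D^{12}$ points of $J$ give the same $1$-cell, and $I$ is covered by $3D^{10}$ intervals of length $H$. So one of these intervals contains distinct points $u_0,\dots,u_\Delta$ which give the same $1$-cell. There are also distinct points $v_0,\dots,v_\Delta\in J$ which give the same $2$-cell.

The Lagrange basis polynomials for either set of nodes are bounded by $(2L)^D$ on $I$. For the nodes $u_k$, the denominator $\prod_{k'\ne k}|u_k-u_{k'}|$ is at most $H^D$. It divides $(u_k-\min u)!\,(\max u-u_k)!$, and hence divides $H!$. The least common multiple $q$ of these denominators therefore satisfies $q\mid\lambda$ and $q\le H^{D(D+1)}$.

Fix $i$ and put $\alpha=P/M^i$. For some real $c$, each $\alpha(u_k)-c$ is an integer plus an error of size less than $1/R_1$. Interpolating the integers and the errors separately, we get polynomials $\chi$ and $\varepsilon$ of degree at most $\Delta$ with
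\[
\alpha=c+\chi+\varepsilon,\qquad q\chi(I)\subset\Z,\qquad\max_I|\varepsilon|\le\frac{(D+1)(2L)^D}{R_1}\le\frac1{4q}.
\]
Also $\alpha(v_k)-\alpha(v_0)\equiv\eta_k\pmod1$ with $|\eta_k|<1/R_2$. The number $\varepsilon(v_k)-\varepsilon(v_0)-\eta_k$ lies in $q^{-1}\Z$ and has modulus less than $1/q$, so it is zero. Interpolating $\varepsilon-\varepsilon(v_0)$ at the nodes $v_k$, we conclude that
\[
\lambda|\varepsilon(j)-\varepsilon(j')|\le2\lambda(D+1)(2L)^D/R_2\le D^{-3}\qquad(j,j'\in I).
\]
Take any $j'\in J$. Since $P(j')\notin Y_3$ and $\lambda\chi(I)\subset\Z$, it follows that
\[
\{z(P(j))/M^i\}=\{z(P(j'))/M^i\}+\lambda(\varepsilon(j)-\varepsilon(j'))\qquad\text{for all }j\in I.
\]
Thus every digit $x_i\circ P$ is a polynomial of degree at most $\Delta$ on $I$. The digits are not all constant, because $P$ is non-constant and $M^D>2\lambda e^B$. A sum of squares of real polynomials is constant only if each of them is constant. So $Q\circ P$ is non-constant, of degree at most $2\Delta$. Finally $0\le Q\le DM^2\le e^{B/\sqrt D}$.
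\end{proof}

\begin{proof}[Proof of Proposition \ref{hitting}]
We first choose $\mathcal J$, using Maurey's sampling argument \cite{Pisier}. The exponential sum in \eqref{res2} lies in $2D^{1/3}$ times the convex hull of the $4R$ functions $j\mapsto\zeta e^{-2\pi ijk/R}$, where $\zeta^4=1$. By Hoeffding's inequality it is within $1/8$, uniformly on $I$, of a function $\psi$ which is $2D^{1/3}$ times an average of $n=\lceil CD^{2/3}\log L\rceil$ of these functions. There are at most $(4R)^n\le e^D$ such $\psi$. Let $\mathcal J$ consist of those sets $\{j\in I:|\psi(j)|>1/2\}$ which have at least $L/D$ elements. If $f$ satisfies \eqref{res1} and \eqref{res2}, then $|\hat f(\xi+jh)-\psi(j)|\le3/8$ on $I$ for some $\psi$. Hence
\begin{equation}\label{support}
\text{there is a $J\in\mathcal J$ with $\hat f(\xi+jh)\ne0$ for all $j\in J$.}
\end{equation}

Next we iterate Lemma \ref{step}. Put $k=\lfloor\log_2D\rfloor$ and $B_i=D^{12+(k-i)/2}$. For $0\le i<k$, let $(Y^{(i)},Q_i)$ be independent pairs given by the lemma with $\Delta=2^i$ and $B=B_i$. Independently of these, let $Y^{(k)}$ contain each integer independently with probability $1/D$. The class $\mathcal P(2^k,B_k)$ has at most $\exp(2D^{13})$ members, and each takes at least $D^{18}$ values on every $J\in\mathcal J$. So with probability at least $1-1/D$, none of them escapes $Y^{(k)}$. Define
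\[
Y=Y^{(0)}\cup\bigcup_{i=1}^k(Q_{i-1}\circ\dots\circ Q_0)^{-1}(Y^{(i)}).
\]
By independence, $\mathbb{P}(y\in Y)\le3(k+1)/D\le D^{-1/2}$ for each $y$. With probability at least $3/4$, all $k+1$ of the above events hold. In that case no $P\in\mathcal P(1,B_0)$ escapes $Y$. Indeed, by induction $Q_{i-1}\circ\dots\circ Q_0\circ P$ would belong to $\mathcal P(2^i,B_i)$ and escape $Y^{(i)}$ for each $i$, which is impossible for $i=k$. Note that $B_0\ge\exp(\frac12\log^2D)\ge m^2$.

Finally, let $\iota(\xi)=\sum_{i=1}^d\xi_i(4N+1)^{i-1}$ and $S_1=\{\xi\in\Lambda:\iota(\xi)\in Y\}$. By Markov's inequality we may fix an outcome as above with $|S_1|\le2D^{-1/2}|\Lambda|$. Suppose that a resonant $f$ has spectrum in $\Lambda\setminus S_1$. The homomorphism $\iota$ does not vanish on $\Lambda_{2N}\setminus\{0\}$, so $P(j)=\iota(\xi+jh)$ is non-constant. It is bounded by $e^{3m}$ on $I$, so $P\in\mathcal P(1,B_0)$. By \eqref{support}, $P$ escapes $Y$. This contradiction completes the proof.
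\end{proof}

\section{Lower bounds}\label{lower}
The lower bound for independent sampling comes from a single gap in the sample.

\begin{proof}[Proof of Theorem \ref{random}]
Put $N=\lceil An^{1/d}\rceil$ and $k=\lfloor\frac12\log_2N\rfloor$. The frequencies $(j,0,\dots,0)$ with $N<j\le2N$ contain $\lfloor N/k\rfloor$ disjoint runs of length $k$. These runs miss $S$ independently, each with probability at least $2^{-k}\ge N^{-1/2}$. So with probability tending to one, some run misses $S$.

This run contains the spectrum of a modulated Fej\'er kernel $F$ in the variable $x_1$, of order comparable to $k$. We have $\|F\|_1=1$ and $\|F\|_p\ge ck^{1-1/p}$. Bernstein's inequality gives $\|F\|_{B^s_\infty(L_1)}\le C(s,d)N^s$. Normalizing $F$ in the Besov norm gives the required function.
\end{proof}

\section{Conclusion}\label{conclusion}
We have shown that the rate $n^{-s/d}(\log n)^{1-1/p}$, which limits independent variable density sampling, is not the order of the Fourier sampling numbers, even up to powers of $\log\log n$. In $\Z^d$, the nearly extremal polynomials for a random set must involve long arithmetic progressions, and a small structured set can block all of them. The Walsh group has no long progressions, which explains why the two systems behave differently. The result is asymptotic, and we make no claim about sample sizes used in practice.

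We have not determined the order of $s_n^F(K^s_1)_{L_p}$. Our gain is smaller than every power of $\log n$, and it remains open whether the exponent $1-1/p$ itself can be lowered. The polynomial Freiman--Ruzsa conjecture for convex progressions would allow $\omega(n)=\sqrt{\log\log n}$ in our proof. A gain of a power of $\log n$ appears to require sets which block progressions of high rank and bounded side length, and the construction given here does not do this.

\end{document}
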